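# Minimizing the Maximum Movement for Interval Coverage with Arbitrary Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to cover a segment or a cycle by sliding $n$ given intervals of arbitrary lengths, so that the longest move is as short as possible. In wireless sensor networks this is known as min-max barrier coverage. For a segment, the best previous algorithm, due to Chen, Gu, Li, and Wang (2012), takes $O(n^2\log n)$ time. We give a deterministic $O(n\log n)$ time algorithm and a matching lower bound. For a cycle, polynomial-time algorithms were known only for intervals of equal length. We solve the cycle problem for arbitrary lengths in $O(n\log^3 n)$ deterministic time and in $O(n\log^2 n)$ expected time.

## 1 Introduction

Suppose $n$ closed intervals lie on a line, together with a segment that they are to cover. The intervals may have different lengths, and each may slide along the line. We want to cover the segment while minimizing the largest distance traveled by any interval.

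We use the language of mobile sensors, where the problem originates. Sensor $i$ initially covers $I_i=[a_i,b_i]$, of length $\ell_i=b_i-a_i>0$, and moving the sensor translates this interval. In the *line case*, the *barrier* to be covered is $[0,\beta]$ with $\beta>0$. In the *cycle case*, the barrier is a cycle of length $\beta$, the intervals are arcs of it, and the sensors move along it. We assume $\sum_i\ell_i\ge\beta$, so that a coverage exists, and we denote the optimal maximum movement by $\lambda^*$. Running times are for the real RAM.

Czyzowicz et al. [4] left open whether the line case is solvable in polynomial time. Chen et al. [3] solved it in $O(n^2\log n)$ time, and to our knowledge this bound has not been improved. For the cycle case with arbitrary lengths we know of no previous polynomial-time algorithm. We solve the line case in $O(n\log n)$ time, which is optimal (Theorems 1 and 3). We solve the cycle case in $O(n\log^3 n)$ deterministic or $O(n\log^2 n)$ expected time (Theorem 2).

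### 1.1 Related Work

If all lengths are equal, some optimal solution keeps the sensors in their input order. Using this property, the line case was solved in $O(n^2)$ time [4] and then in $O(n\log n)$ time [3]. The cycle case was solved in $O(n^2)$ time [16] and then in $O(n)$ time [3]; see also the recent papers [10, 12]. Equal-length variants with weighted sensors [11], and with sensors in the plane or several barriers [13], have polynomial-time algorithms as well.

With arbitrary lengths the input order cannot be kept, and many nearby problems are NP-hard. These include minimizing the total movement [5], minimizing the number of moved sensors [17], and the min-max problem with two barriers [6, 13] or with one prescribed destination [4].

For our line case, Chen et al. [3] test whether $\lambda\ge\lambda^*$ by a greedy algorithm in $O(n)$ time after sorting. Bisection with this test has a cost that depends on the precision of the input. To compute $\lambda^*$ for real input, they simulate the greedy algorithm one step at a time and spend $O(\log n)$ tests on each step. The packing counterpart of our problem, in which the intervals must be made disjoint, was solved in $O(n\log n)$ time by Li and Wang [14].

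### 1.2 Our Approaches

For a fixed bound on the movement, we view a sensor as a monotone function that advances the right end of the covered region. The difficulty is that the best order in which to compose these functions depends on the bound. Section 2 sets up this view and proves a variant of the greedy rule of [3].

In Section 3 we study the *nested case*, in which one interval contains all the others. If the outer interval is short, the best composition has an explicit formula. If it is long, we may apply every inner sensor *twice* in a fixed order, because at most one of the two applications has any effect.

In Section 4 we cut an arbitrary instance into nested groups and show that the groups can be used in their input order. This expresses the best coverage as a composition of $O(n)$ monotone functions of total size $O(n)$. We compose them in pairs without knowing $\lambda^*$, by parametric search [15]. The partial compositions make later tests cheaper, an idea due to Frederickson [7] (see also [9]) for path partitioning.

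In Section 5 we show that the cycle can be cut at its longest arc, after which a coverage exists exactly when the composed function advances some point by $\beta$. Section 6 proves the lower bound.

## 2 Preliminaries

Until Section 5 the sensors lie on a line. Let $S$ be the set of all sensors, indexed so that $b_1\le\dots\le b_n$. For a bound $\lambda\ge0$ on the movement we write $d=2\lambda$, and we call $d$ *feasible* if the barrier can be covered under this bound. The placements that cover the barrier form a closed set, so there is a smallest feasible value $d^*=2\lambda^*$.

Suppose the barrier is covered up to a point $R$, and put $x=R+\lambda$. Sensor $i$ can be moved far enough left to reach $R$ exactly when $a_i\le x$. In that case we say it is *available* at $x$. Its effect on $x$ is

$$
\varphi_i(x)=\begin{cases}
x & \text{if } x<a_i,\\
x+\ell_i & \text{if } a_i\le x<a_i+d,\\
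b_i+d & \text{if } a_i+d\le x<b_i+d,\\
x & \text{if } x\ge b_i+d.
\end{cases}
$$

Thus $\varphi_i(x)=\max\{x,\min\{x+\ell_i,b_i+d\}\}\ge b_i$ when $i$ is available. The function $\varphi_i$ is nondecreasing and right-continuous, and $x\le\varphi_i(x)\le x+\ell_i$.

A *run* from $x$ applies the functions of a sequence of distinct sensors to $x$, one after another. A step of sensor $i$ *overflows* if the value before the step exceeds $a_i+d$. After an overflow the value is at least $b_i+d$. A step of an available sensor that does not overflow adds exactly $\ell_i$.

For $A\subseteq S$, let $f_A(x)$ be the largest final value of a run from $x$ with sensors of $A$. Then $f_A$ is also nondecreasing and right-continuous.

**Lemma 1.** *For $u<v$, the sensors of $A$ can cover $[u,v]$ with moves of at most $\lambda$ if and only if $f_A(u+\lambda)\ge v+\lambda$.*

**Proof.** Consider a run from $u+\lambda$ that ends at $v+\lambda$ or beyond. Whenever a sensor $i$ raises the value from $x$ to $x'>x$, place its right endpoint at $x'-\lambda$. Since $b_i\le x'\le b_i+d$, it moves by at most $\lambda$. Since $x'-x\le\ell_i$, it covers $[x-\lambda,x'-\lambda]$. These sensors cover $[u,v]$.

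Conversely, take a coverage and start with $R=u$. While $R<v$, choose a sensor $i$ whose moved interval $[p,p+\ell_i]$ satisfies $p\le R<p+\ell_i$, and replace $R$ by $p+\ell_i$. No sensor is chosen twice. From $|p-a_i|\le\lambda$ we get $a_i\le R+\lambda$ and $p+\ell_i+\lambda\le b_i+d$, so $\varphi_i(R+\lambda)\ge p+\ell_i+\lambda$. By monotonicity, the run of the chosen sensors ends at $v+\lambda$ or beyond. □

The *greedy run* repeatedly applies the unused available sensor of smallest index, and stops when there is none. It takes $O(n\log n)$ time with a heap. This is essentially the rule of Chen et al. [3], and we include a short proof for the form we need.

**Lemma 2.** *The greedy run of $A$ from $x$ ends at $f_A(x)$.*

**Proof.** If no sensor is available at $x$, then $f_A(x)=x$. Otherwise let $i$ be the greedy choice. By induction on $|A|$, it suffices to find an optimal run that starts with $i$.

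Take an optimal run that uses all of $A$, and delete the sensors that are unavailable at their turn. Sensor $i$ remains. If it is not first, the run begins with $j,X,i$ for some sensor $j$ and sequence $X$. Since $j$ is available at $x$, we have $b_j\ge b_i$. Let $z$ be the value after $j,X$. We reorder this initial part so that it starts with $i$ and reaches at least $\varphi_i(z)$.

If $z\ge b_i+d$, then $\varphi_i(z)=z$ and the order $i,j,X$ works. Otherwise
$$\varphi_i(z)\le\min\{b_i+d,\ x+\Lambda\},$$
where $\Lambda$ is the total length of $i$, $j$, and $X$. Split $X$ into the subsequence $X'$ of sensors $t$ with $b_t<b_i$ and the remaining subsequence $X''$. Use the order $i,X',j,X''$. There are three cases.

1. *No step overflows.* After $i$ the value is at least $b_i$, so $j$ and all of $X'$ are available at their turns. A sensor of $X''$ is preceded by a superset of its former predecessors, and by induction each of them adds its full length. So it too is available. The final value is $x+\Lambda$.
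2. *The step of $i$, $j$, or a sensor of $X''$ overflows.* The final value is at least $b_i+d$.
3. *The step of some $t\in X'$ overflows.* By the choice of $i$, sensor $t$ is unavailable at $x$, so $b_t>a_t>x\ge a_j$. The value after $t$ therefore exceeds $a_j+d$. Then $j$ overflows, and Case 2 applies.

In each case the new order reaches at least $\varphi_i(z)$. □

We next fix our terms for searching. Let $P$ be a predicate on an open interval $(d_1,d_2)$ that stays true, once true, as $d$ increases. Its *threshold* is the infimum of the values where it holds, or $d_2$ if there are none. A search maintains an open interval $J$ whose closure contains the threshold. A *test* evaluates $P$ at a point of $J$ and keeps the part of $J$ to the left of that point if $P$ holds, and the part to the right otherwise. When $P$ is constant on $J$, the threshold is an endpoint of $J$, and one more evaluation tells which.

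A number is *resolved* if it lies outside $J$. By repeated median finding, any $O(n)$ numbers can be resolved with $O(\log n)$ tests and $O(n)$ additional time. We also use sorted-matrix searching in the following form.

**Lemma 3** ([7, 8]; see also [9, Lemma 2.1]). *Given sorted lists $X$ and $Y$ of total length $O(n)$, all differences $x-y$ with $x\in X$ and $y\in Y$ can be resolved with $O(\log n)$ tests and $O(n)$ additional time.*

The same bounds hold for many pairs $(X_j,Y_j)$ of sorted lists with total length $O(n)$. To see this, add $j\Delta$ to both lists of the $j$-th pair, where $\Delta$ exceeds the spread of all the numbers, and concatenate the lists.

## 3 The Nested Case

In this section $d>0$, and $G$ consists of *inner* sensors $1,\dots,g$ and a *leader* $M$, which is last in the index order. The leader's interval $[a,b]$ contains all inner intervals. Let $\ell=b-a$, and let $\Lambda$ be the total length of all sensors of $G$. We allow $g=0$.

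Every sensor of $G$ fixes $x$ when $x<a$ or $x\ge b+d$, and so does $f_G$. It remains to determine $f_G$ on $[a,b+d)$.

### 3.1 Observations

Let $u_1,\dots,u_g$ be the inner sensors sorted by left endpoints, and define
$$
\theta_{u_p}=\max_{1\le q\le p}\Bigl(a_{u_q}-\sum_{h<q}\ell_{u_h}\Bigr).
$$
These numbers lie in $[a,b)$ and do not depend on $d$. For a given $x$, call an inner sensor $t$ *early* if $\theta_t\le x$, and *late* otherwise. Let $c(x)$ be $x$ plus the total length of the early sensors.

**Lemma 4.** *Every early sensor $t$ has $b_t\le c(x)$, and every late sensor $t$ has $a_t>c(x)$. Moreover, $\theta_1\le\dots\le\theta_g$.*

**Proof.** The early sensors form a prefix $u_1,\dots,u_p$. For $q\le p$ we have $a_{u_q}\le x+\sum_{h<q}\ell_{u_h}$, and hence $b_{u_q}\le c(x)$. If $p<g$, the maximum defining $\theta_{u_{p+1}}$ exceeds $x$, while its first $p$ terms do not. Its last term therefore gives $a_{u_{p+1}}>c(x)$, and the other late sensors start no further left.

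It follows that, for every $x$, each early sensor has a smaller right endpoint than each late one. So the early sensors are always a prefix of the index order, which proves the last claim. □

Call a run of inner sensors *exhaustive* if each sensor is available at its turn and no unused inner sensor is available at the end.

**Lemma 5.** *Let $y$ be the final value of an exhaustive run from $x$. If $c(x)<a+d$, then the run uses exactly the early sensors and $y=c(x)$. Otherwise $y\ge a+d$.*

**Proof.** By Lemma 4 and induction on the steps, the run uses only early sensors and its value never exceeds $c(x)$.

Suppose $y<a+d$. Then no step overflowed, so $y$ equals $x$ plus the total length used. If some early sensor were unused, the first such $u_q$ would satisfy $a_{u_q}\le x+\sum_{h<q}\ell_{u_h}\le y$, contradicting exhaustiveness. Hence exactly the early sensors are used and $y=c(x)$. Together with $y\le c(x)$, this gives both claims. □

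Let $x\in[a,b+d)$, and let $1,\dots,p$ be the early sensors. The leader is available and has the largest index. So the greedy run of $G$ starts with an exhaustive run and then applies the leader. The value is now at least $b$, so the remaining inner sensors follow in index order. No value exceeds $b+d$. Lemmas 2 and 5 give

$$
f_G(x)=\begin{cases}
b+d & \text{if } c(x)\ge a+d,\\
(\varphi_g\circ\dots\circ\varphi_{p+1})\bigl(c(x)+\ell\bigr) & \text{if } c(x)<a+d.
\end{cases}\tag{1}
$$

We call $G$ *long* if $\ell\ge d$, and *short* otherwise.

### 3.2 The Case $\ell\ge d$

**Lemma 6.** *If $G$ is long, then*
$$f_G=\varphi_g\circ\dots\circ\varphi_1\circ\varphi_M\circ\varphi_{u_g}\circ\dots\circ\varphi_{u_1}.$$

**Proof.** Both sides fix every $x$ outside $[a,b+d)$, so let $x$ be in this range. Once some $u_q$ is unavailable at its turn, all later ones are too. The first $g$ functions applied thus perform an exhaustive run.

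If $c(x)\ge a+d$, the value after $\varphi_M$ is $b+d$, and it does not change again. Otherwise the value after $\varphi_M$ is $c(x)+\ell$. By Lemma 4, this is at least $b_t+d$ for every early $t$, so $\varphi_1,\dots,\varphi_p$ leave it unchanged. In both cases the result agrees with (1). □

### 3.3 The Case $\ell<d$

Put $K_t=b_t+\sum_{t<h\le g}\ell_h$ for $1\le t\le g$, and $K_{g+1}=b$. For $0\le p\le g$, let $C_p=\min_{t>p}K_t$. Finally, put $\theta_0=a$ and $\theta_{g+1}=b+d$.

**Lemma 7.** *If $G$ is short, $0\le p\le g$, and $\theta_p\le x<\theta_{p+1}$, then*
$$f_G(x)=\min\{x+\Lambda,\ C_p+d\}.$$

**Proof.** The early sensors are $1,\dots,p$. Suppose first that $p=g$. Then $x+\Lambda=c(x)+\ell$, and (1) gives $f_G(x)=\min\{c(x)+\ell,b+d\}$, as claimed.

Suppose $p<g$. By Lemma 4, $c(x)<a_{p+1}<b<a+d$, so the second line of (1) applies. Its starting value satisfies $b\le c(x)+\ell<b_{p+1}+d$. The right endpoints are sorted, so by induction the value before each late sensor $t$ lies in $[b,b_t+d]$. That sensor therefore acts as $y\mapsto\min\{y+\ell_t,b_t+d\}$. Composing these maps gives
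$$f_G(x)=\min\Bigl\{x+\Lambda,\ \min_{p<t\le g}K_t+d\Bigr\}.$$
Since $K_g=b_g\le K_{g+1}$, the inner minimum equals $C_p$. □

## 4 The Line Case

### 4.1 Observations

The next lemma takes the place of the order preserving property of equal-length sensors.

**Lemma 8.** *Let $A_1$ and $A_2$ be sets of sensors such that $A_1$ precedes $A_2$ in the index order. If the last sensor $M$ of $A_1$ satisfies $a_M\le a_j$ for all $j\in A_2$, then $f_{A_1\cup A_2}=f_{A_2}\circ f_{A_1}$.*

**Proof.** The greedy run of $A_1\cup A_2$ from $x$ begins with the whole greedy run of $A_1$, which ends at $y=f_{A_1}(x)$. If $M$ is then unused, we have $y<a_M$. No sensor of $A_2$ is available, and the run stops at $y=f_{A_2}(y)$. If $M$ has been used, then $y\ge b_M$. Every sensor of $A_1$ is then available at $y$ and so has been used. The rest of the run is the greedy run of $A_2$ from $y$. □

Call sensor $i$ a *leader* if $a_i<a_j$ for all $j>i$. In particular, sensor $n$ is a leader. Cutting the sequence $1,\dots,n$ after every leader gives *groups* $G_1,\dots,G_m$, which do not depend on $d$.

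Each group is an instance of the nested case. Indeed, let $t$ belong to the group with leader $M$, and let $j$ be the last index that minimizes $a_j$ over $j\ge t$. Then $j$ is a leader, so $j\ge M$ and $a_M\le a_j\le a_t$. Also $b_t\le b_M$.

Repeated use of Lemma 8 gives
$$f_S=f_{G_m}\circ\dots\circ f_{G_1}.\tag{2}$$

We compute the groups, their left-endpoint orders, and the numbers $\theta_t$ and $C_p$ in $O(n\log n)$ time. After that, (2) and Lemmas 6 and 7 evaluate $f_S(x)$ in $O(n)$ time for any $x$ and any $d>0$.

### 4.2 The Tables

Call an expression *basic* if it has the form $\alpha$ or $\alpha+d$, with $\alpha$ constant. Let $F$ be a nondecreasing function of $x$ that depends on $d$. A *table of $F$ on $J$* consists of the following data, valid for all $d\in J$:

- basic *breakpoints* $q_1<\dots<q_k$, which divide the line into *pieces* $(-\infty,q_1),[q_1,q_2),\dots,[q_k,\infty)$;
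- on each piece, a formula $F(x)=x+\gamma$ or $F(x)=\alpha+d$, with $\gamma$ and $\alpha$ constant. The two unbounded pieces have $F(x)=x$.

The *size* of the table is $k$. Given $d\in J$, a binary search in the table computes $F(x)$. It also computes $F^{-1}(y)=\min\{x:F(x)\ge y\}$.

**Lemma 9.** *In a search over positive values of $d$, after $O(\log n)$ tests and $O(n)$ additional time we can write $f_S=F_N\circ\dots\circ F_1$ on $J$, with $N\le2n$. Each factor $F_k$ is the function $\varphi_t$ of a sensor or the function $f_G$ of a group, and the factors have tables on $J$ of total size $O(n)$.*

**Proof.** First resolve the lengths of the leaders. Each group is then long throughout $J$ or short throughout $J$. In (2), replace each long group by the factors of Lemma 6. Each of these has the three breakpoints $a_t<a_t+d<b_t+d$.

For a short group, Lemma 7 describes $f_G$ on each nonempty range $[\theta_p,\theta_{p+1})$ by two formulas, which switch at $x=C_p+d-\Lambda$. Resolve the at most two values of $d$ at which this point equals an end of the range. There are $O(n)$ such values in total. The switching point is then inside the range for all $d\in J$ or for none, and we obtain a table of size $O(|G|)$. □

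**Lemma 10.** *Given tables of $F$ and $H$ on $J$ with total size $k$, we can compute sorted lists $X$ and $Y$ in $O(k)$ time with the following property. Once the differences in $X-Y$ are resolved, a table of $H\circ F$ of size at most $k$ can be computed in $O(k)$ time.*

**Proof.** Evaluate the formula of each piece of $F$ at the finite ends of that piece. This gives a sequence of basic expressions that is nondecreasing for every $d\in J$. The breakpoints of $H$ form a second such sequence. Let $X$ collect the constants $\alpha$ of the expressions of the form $\alpha$ in both sequences, and let $Y$ collect those of the form $\alpha+d$. Both lists are sorted by merging.

After $X-Y$ is resolved, the order of all these expressions, including ties, is the same throughout $J$. We merge the two sequences in this order. A piece on which $F(x)=\alpha+d$ remains a single piece of $H\circ F$, with a value of the same form. A piece $[q,q')$ on which $F(x)=x+\gamma$ is cut at $h-\gamma$ for each breakpoint $h$ of $H$ with $q+\gamma<h<q'+\gamma$, and the two unbounded pieces are treated in the same way. The new breakpoints are basic, and the new formulas have the required forms. Since $F$ is nondecreasing, the ranges $(q+\gamma,q'+\gamma)$ are disjoint, so each $h$ causes at most one cut. □

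### 4.3 The $O(n\log n)$ Time Algorithm

By Lemma 1, a value $d$ is feasible exactly when
$$f_S(d/2)\ge\beta+d/2.\tag{3}$$
Placing the sensors end to end from $0$, until the barrier is covered, shows that $d_{\max}=2(\beta+\max_i|a_i|)$ is feasible. So $d^*$ is the threshold of (3) on $(0,d_{\max})$. We find it in three steps.

*Step 1.* Apply Lemma 9. Each test takes $O(n)$ time.

*Step 2.* Perform rounds $i=0,1,\dots$ until one table remains. At the start of round $i$, the factors are divided into consecutive blocks of $2^i$ factors, the last possibly shorter, and we have a table on $J$ for the composition of each block. Pair up adjacent blocks, leaving the last alone if their number is odd. Compute the lists of Lemma 10 for all pairs, resolve their differences together by Lemma 3, and compose each pair. A test in this round evaluates (3) by one binary search in each current table.

*Step 3.* We now have a table of $f_S$. Resolve the $O(n)$ values of $d$ at which $d/2$ equals one of its breakpoints. Then $d/2$ stays in one piece, so (3) is a linear inequality in $d$ on $J$. Resolving its root, if it has a unique one, makes (3) constant on $J$ and yields $d^*$.

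**Theorem 1.** *The line case is solvable in $O(n\log n)$ time.*

**Proof.** Every test is made at a point of $J$, where the current tables are valid, so the search is correct. Given $d^*$, the greedy run and the proof of Lemma 1 produce the destinations in $O(n\log n)$ time.

The preprocessing and Steps 1 and 3 take $O(n\log n)$ time. By Lemma 10, the total size of the tables remains $O(n)$. Each of the $O(\log n)$ rounds thus uses $O(\log n)$ tests and $O(n)$ additional time.

In round $i$ there are $r=O(n/2^i)$ tables. By concavity of the logarithm, a test takes $O(r\log(2+n/r))$ time. This expression increases with $r$, so it is $O((i+1)n/2^i)$. The tests of all rounds therefore take
$$
O(\log n)\cdot\sum_{i\ge0}\frac{(i+1)n}{2^i}=O(n\log n)
$$
time. □

## 5 The Cycle Case

We identify the cycle with $\mathbb R/\beta\mathbb Z$, with input positions given in $[0,\beta)$. We may assume that every $\ell_i<\beta$, since otherwise $\lambda^*=0$. Every position is within distance $\beta/2$ of every sensor, so $d^*$ is the threshold of feasibility on $(0,\beta)$.

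### 5.1 Observations

Choose a longest arc, call it sensor $n$, and lift it to an interval $[a_n,b_n]$ of the real line. Lift every other arc so that its right endpoint lies in $(b_n-\beta,b_n]$. Let $S$ be the resulting set of sensors on the line, indexed by right endpoints with sensor $n$ last. The following lemma shows that these particular lifts always suffice.

**Lemma 11.** *A value $d$ is feasible for the cycle if and only if $f_S(x)\ge x+\beta$ for some real $x$.*

**Proof.** If $f_S(x)\ge x+\beta$, then by Lemma 1 the sensors of $S$ can cover a segment of length $\beta$. Projecting this placement covers the cycle.

Conversely, suppose $d$ is feasible. For each integer $k$, let $S_k$ be the copy of $S$ translated by $k\beta$. Represent the move of each sensor by a signed shift of absolute value at most $\lambda$, and apply this shift to all its copies. The shifted copies cover the real line. Choose $w$ so that the shifted intervals of $S_0$ lie in $(-w,w)$. For every large $K$, the segment $[w,K\beta-w]$ misses the shifted copies with $k<0$ or $k\ge K$. It is therefore covered by $S_0\cup\dots\cup S_{K-1}$.

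Every interval of $S_k$ with $k\ge1$ ends to the right of $b_n$ and has length at most $\ell_n$, so it starts to the right of $a_n$. By this fact and its translates, Lemma 8 gives
$$f_{S_0\cup\dots\cup S_{K-1}}=f_{S_{K-1}}\circ\dots\circ f_{S_0}.$$
Put $H(x)=f_S(x)-\beta$. Since $f_{S_k}(x)=f_S(x-k\beta)+k\beta$, the composition above maps $x$ to $H^K(x)+K\beta$, where $H^K$ is the $K$-th iterate. By Lemma 1, the numbers $x_K=H^K(w+\lambda)$ satisfy $x_K\ge\lambda-w$ for all large $K$.

Suppose $H(x)<x$ for every $x$. Then the $x_K$ decrease to a finite limit $x_\infty$. Since $H$ is right-continuous, $H(x_\infty)=\lim_K x_{K+1}=x_\infty$, a contradiction. Hence $H(x)\ge x$ for some $x$. □

### 5.2 The Deterministic Algorithm

For a single known $d>0$, the constructions of Lemmas 9 and 10 need no tests, since all comparisons can be made directly. They give a table of $f_S$ in $O(n\log n)$ time. The difference $f_S(x)-x$ is zero on the first piece and nonincreasing on every piece. By Lemma 11, $d$ is therefore feasible exactly when
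$$f_S(q)-q\ge\beta\quad\text{for some breakpoint } q.\tag{4}$$
This is an $O(n\log n)$ time test.

We run Steps 1 and 2 of Section 4.3 on $(0,\beta)$ with this test. In the resulting table, (4) is a disjunction of $O(n)$ linear inequalities in $d$. Resolving their roots yields $d^*$. There are $O(\log^2 n)$ tests in all, so the time is $O(n\log^3 n)$.

### 5.3 The Randomized Algorithm

We first apply Lemma 9 with the test (4), in $O(n\log^2 n)$ time. Let $J_0=(d_1,d_2)$ be the resulting interval. Write
$$F_{<k}=F_{k-1}\circ\dots\circ F_1,\qquad F_{\ge k}=F_N\circ\dots\circ F_k.$$
An *anchor* is a pair $e=(k,q)$, where $q$ is a breakpoint of $F_k$. There are $O(n)$ anchors. For $d\in J_0$, let
$$x_e=F_{<k}^{-1}(q),\qquad y_e=F_{\ge k}(q),$$
and call $e$ *good* at $d$ if $y_e-x_e\ge\beta$.

**Lemma 12.** *A value $d\in J_0$ is feasible if and only if some anchor is good at $d$. An anchor that is good at $d$ is good at every larger value in $J_0$.*

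**Proof.** If $e$ is good, then $f_S(x_e)\ge y_e\ge x_e+\beta$, so $d$ is feasible.

Conversely, let $d$ be feasible. By the discussion preceding (4), there is a least $x$ with $f_S(x)\ge x+\beta$. Suppose that, for every $k$, the value $F_{<k}(x)$ lies in the interior of a piece of $F_k$. All formulas have slope $0$ or $1$, so $f_S(x-\varepsilon)\ge f_S(x)-\varepsilon$ for small $\varepsilon>0$. This contradicts the choice of $x$. Hence some $F_{<k}(x)$ is a breakpoint $q$ of $F_k$. The anchor $e=(k,q)$ has $x_e\le x$ and $y_e=f_S(x)$, so it is good.

For the second claim, fix a number $z$. By the definition of $\varphi_t$, both $\varphi_t(z)$ and $\varphi_t(z+d)-d$ are nondecreasing in $d$. Each of these two properties is preserved under maxima and compositions of nondecreasing functions. Both thus hold for every factor, and for $F_{<k}$ and $F_{\ge k}$.

If $q=\alpha$, the first property shows that $y_e$ is nondecreasing and $x_e$ is nonincreasing in $d$. If $q=\alpha+d$, the second shows the same for $y_e-d$ and for
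$$x_e-d=\min\{z:F_{<k}(z+d)-d\ge\alpha\}.$$
In either case $y_e-x_e$ is nondecreasing. □

Let $d(e)$ be the threshold on $J_0$ of the predicate "$e$ is good". By Lemma 12, $d^*=\min_e d(e)$.

**Lemma 13.** *For any anchor $e=(k,q)$, we can compute $d(e)$ in $O(n\log n)$ time.*

**Proof.** Start a new search on $J_0$. Perform the rounds of Step 2 on the two sequences $F_1,\dots,F_{k-1}$ and $F_k,\dots,F_N$ at the same time, without pairing across them. A test computes $y_e$ by passing $q$ forward through the tables of the second sequence. It computes $x_e$ by passing $q$ backward through those of the first, using $(H\circ F)^{-1}=F^{-1}\circ H^{-1}$. This is one binary search per table, so the analysis of Theorem 1 applies.

At the end we have tables of $F_{<k}$ and $F_{\ge k}$. Resolve the $O(n)$ values of $d$ at which the order changes between $q$ and a breakpoint of $F_{\ge k}$, or between $q$ and an end value of a piece of $F_{<k}$. Then $y_e-x_e$ is linear in $d$ on $J$, and resolving one more root yields $d(e)$. □

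We now take the minimum by examining the anchors in random order, as in Chan's optimization technique [2]. Let $\delta$ be the smallest threshold found so far, initially $d_2$. We stop if $\delta=d_1$. Otherwise, $d(e)<\delta$ holds exactly when $e$ is good at $\delta-\varepsilon$ for all sufficiently small $\varepsilon>0$. Two linear functions of $d$ are compared at this symbolic value by their values at $\delta$, with ties decided by their slopes.

We keep a balanced binary tree whose leaves are $F_1,\dots,F_N$. Each node stores the table of the composition of its leaves at $d=\delta-\varepsilon$. By Lemma 10, the tree is built in $O(n\log n)$ time. Every prefix or suffix of the factors splits into $O(\log n)$ nodes, so we can decide whether $d(e)<\delta$ in $O(\log^2 n)$ time. If so, we compute $d(e)$ by Lemma 13, set $\delta=d(e)$, and rebuild the tree. At the end, $\delta=d^*$.

**Theorem 2.** *The cycle case is solvable in $O(n\log^3 n)$ deterministic time and in $O(n\log^2 n)$ expected time.*

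**Proof.** Section 5.2 computes $d^*$ within the first bound. In the randomized algorithm, the $j$-th anchor lowers $\delta$ only if its threshold is the unique minimum among the first $j$. This has probability at most $1/j$. The expected number of updates is thus $O(\log n)$, and each takes $O(n\log n)$ time. Checking all anchors takes $O(n\log^2 n)$ time.

If $d^*=0$, no sensor moves. Otherwise we build the table of $f_S$ for $d^*$ and find a breakpoint $q$ satisfying (4). The greedy run from $q$ and the proof of Lemma 1 then give the destinations in $O(n\log n)$ time. □

## 6 Concluding Remarks

Arbitrary lengths do not increase the asymptotic cost of min-max coverage on a line, as the following simple lower bound confirms.

**Theorem 3.** *In the algebraic computation tree model, computing $\lambda^*$ requires $\Omega(n\log n)$ time in both the line case and the cycle case, even for equal lengths.*

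**Proof.** Take $n$ intervals of length $1$ and let $\beta=n$. On the line, $\lambda^*=0$ exactly when $(a_1,\dots,a_n)$ is a permutation of $(0,\dots,n-1)$. On the cycle the same holds if we fix $a_1=0$. In either case the inputs with $\lambda^*=0$ form at least $(n-1)!$ isolated points. By Ben-Or's theorem [1], deciding membership in a subset of $\mathbb R^n$ with $W$ connected components requires depth $\Omega(\log W-n)$. □

The lower bound uses unsorted input, and it leaves open whether the line case can be solved in linear time once the endpoints are sorted. For the cycle, a factor of $\log n$ remains between the lower bound and our expected running time.
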